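# SYNCHRONIZATION THRESHOLDS BEYOND THE CIRCLE CRITERION IN SYSTEMS WITH MULTIPLE TIME-DELAYS

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We prove a global synchronization condition for unidirectionally coupled systems with any number of constant delays. It contains the Razumikhin–Lyapunov condition and the circle criterion as special cases and goes beyond both. For nonlinearities with an asymmetric range of slopes it determines the true threshold to first order. If an explicit Hopf threshold lies a relative distance $\varepsilon$ below the Razumikhin value, then the true threshold equals the Hopf threshold up to a relative error $O(\varepsilon^{3/2}\ln(1/\varepsilon))$, uniformly in the delays. The circle criterion can underestimate this margin by an arbitrarily large factor. The results are applied to the Ikeda and Mackey–Glass models.

PACS numbers: 05.45.Xt, 02.30.Ks

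*Introduction.*– Delayed feedback is a simple source of high-dimensional chaos, and one wants to know how much coupling will synchronize two such systems [1,2]. For several feedback loops, Shahverdiev [3] found the complete, lag and anticipating synchronization manifolds. Using the Razumikhin theorem [4], he showed that they are stable when the damping exceeds the sum $Q$ of the maximal loop gains. This condition is only sufficient, and it does not involve the delays.

Two kinds of refinement are known. Tests of the Myshkis $3/2$ type [5,6], reviewed in [7], also cover variable delays, and for long delays they gain only an exponentially small amount. The circle criterion [8] does use the values of the delays, and frequency methods have been applied to delayed networks and to the Mackey–Glass equation [9]. When the slope varies arbitrarily in time, the circle criterion is the standard frequency test. It can be conservative [10], and refinements exist for finite-dimensional systems [11]. Exact results for several long delays, including resonances between them, are known for constant coefficients and for Bernoulli maps [12,13]. Along a general chaotic trajectory, however, the coefficients of the error equation vary in time.

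In this Letter we derive a family of frequency inequalities that hold for arbitrarily varying slopes. They give a new synchronization criterion (Theorem 1) and a two-sided estimate of the true threshold (Theorem 2). We use the method of integral quadratic constraints [14] and Kato's idea of dominating a solution by a positive evolution [15]. To our knowledge the constraint (9) and both theorems are new.

*General approach.*– Write $y_\tau=y(t-\tau)$ and consider the response system

$$\dot y=-ay+\sum_{j=1}^n m_jf(y_{\tau_j})+s(t),\qquad m_j\ne0,\quad \tau_j>0. \tag{1}$$

Let the driver $x$ have damping $\alpha$. Equation (1) covers the following regimes of [3].

- For identical systems with coupling $K(x-y)$, one has $a=\alpha+K$ and $s=Kx$, and $y=x$ solves (1).
- For coupling $s=Kf(x_{\tau_c})$ and a driver whose first gain is $m_1+K$, one has $a=\alpha$, and $y=x_{\tau_c-\tau_1}$ solves (1).
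- For mismatched systems, generalized synchronization is tested by comparing two copies of (1) [16].

In each case we need two solutions of (1) to converge to each other. Suppose that the difference quotients of $f$ lie in $[-p,q]$, with $0\le p<q$. Any bounded slope range that is not symmetric about zero fits this form, after changing the signs of $f$ and the $m_j$ if necessary. Put

$$\beta_j=qm_j,\qquad Q=\sum_j|\beta_j|,\qquad \kappa=\frac{q-p}{q+p}\in(0,1].$$

The difference $\Delta$ of two solutions satisfies, without linearization,

$$\dot\Delta=-a\Delta+\sum_j\beta_j(\gamma\Delta)_{\tau_j},\qquad -p/q\le\gamma(t)\le1. \tag{2}$$

Let $\tau=\max_j\tau_j$ and $M=\max_{[-\tau,0]}|\Delta|$. We call (2) *stable* if $|\Delta(t)|\le Ce^{-\lambda t}M$ for $t\ge0$, with the same $C,\lambda>0$ for all measurable $\gamma$ in the stated range. The *threshold* $a_*$ is the least number such that (2) is stable for every $a>a_*$. The condition of [3] says that $a_*\le Q$.

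Define

$$H(\omega)=\sum_j\beta_je^{-i\omega\tau_j}=X+iY,\qquad \zeta(\omega)=a+i\omega-H(\omega),$$

$$F_0=a^2+\omega^2-|H|^2+\kappa|\zeta|^2,\qquad 
\Phi_k=\left|1+\frac{\kappa\zeta}{k+\zeta}\right|^2-\left(\frac{k}{k+a-Q}\right)^2 .$$

**Theorem 1.** *Let $a>0$. Suppose there is a finite measure $\nu\ge0$, with compact support in $k>\max(0,Q-a)$, such that*

$$F(\omega)=F_0(\omega)+|H(\omega)|^2\int\Phi_k(\omega)\,d\nu(k)>0\quad\text{for all real }\omega. \tag{3}$$

*Then (2) is stable.*

The choice $\nu=0$ gives the circle criterion. Indeed, with $W=H/(a+i\omega)$, the inequality $F_0>0$ is equivalent to $\mathrm{Re}[(1-W)(1+p\overline W/q)]>0$. It holds whenever $a>Q$. We denote by $a_C$ the least number above which it always holds.

To state the second result, put $w_j=|\beta_j|/Q$, $\bar\tau=\sum_jw_j\tau_j$, and

$$a_H=\max\{X(\omega):Y(\omega)=\omega\},\qquad \varepsilon=1-\frac{a_H}{Q},\qquad R=\frac{(\sum_jw_j\tau_j^2)^{1/2}}{\bar\tau}. \tag{4}$$

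The Hopf threshold $a_H$ is the largest damping at which (2) with $\gamma\equiv1$ has a root on the imaginary axis. Finding it requires only the roots of one trigonometric equation. Note that $1\le R\le(\min_jw_j)^{-1/2}$, whatever the delays.

**Theorem 2.** *If $0<\varepsilon\le1/3$, then*

$$a_H\le a_*\le a_H+100\,RQ\,(\varepsilon/\kappa)^{3/2}\ln(1/\varepsilon). \tag{5}$$

*In particular, for fixed gains and slope range, $(Q-a_*)/(Q-a_H)\to1$ as $\varepsilon\to0$.*

Thus, to first order, no time dependence of the slope is worse than the constant extreme slope.

**Proof of Theorem 1.** Let $\|\cdot\|$ be the norm of $L^2(\mathbb R)$ and let $D=d/dt$. Put $Bu=\sum_j\beta_ju_{\tau_j}$ and $\bar Bu=\sum_j|\beta_j|u_{\tau_j}$. For a real $u$ with $u,Du\in L^2$ and an admissible $\gamma$, set

$$v=\gamma u,\qquad z=u-v,\qquad \xi=(D+a)u-Bv .$$

We first prove that

$$\|u\|\le C\|\xi\|, \tag{6}$$

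where $C$, like all constants in this proof, is independent of $u$ and $\gamma$.

The range of $\gamma$ gives the pointwise inequality $|u|-|v|\ge\kappa|z|$. Multiplying it by $|u|+|v|\ge|z|$ and integrating gives

$$\|v\|^2-\|u\|^2+\kappa\|z\|^2\le0. \tag{7}$$

Next fix $k$ in the support of $\nu$ and put $\mu=a+k>Q$. The operator $(\mu+D)^{-1}$ is convolution with a positive kernel of integral $1/\mu$. Hence the series

$$L=(\mu+D-B)^{-1}=\sum_{l\ge0}\big[(\mu+D)^{-1}B\big]^l(\mu+D)^{-1}$$

converges, and so does the corresponding series for $\bar L=(\mu+D-\bar B)^{-1}$. Comparing the series term by term shows that $\bar L$ preserves positivity, that $|L\phi|\le\bar L|\phi|$ pointwise, and that $\|\bar L\|\le1/(\mu-Q)$.

Put $E=u-kLu$. Since $(\mu+D-B)u=ku-Bz+\xi$, we have $E=L(\xi-Bz)$. Therefore

$$\hat E=\frac{\zeta}{k+\zeta}\,\hat u,\qquad |E|\le\bar L\bar B|z|+\bar L|\xi| .$$

On the other hand, $D|u|=\operatorname{sgn}(u)Du$ almost everywhere, so

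$$(D+a)|u|\le\bar B|v|+|\xi|\le\bar B|u|-\kappa\bar B|z|+|\xi| .$$

This can be rewritten as $(\mu+D-\bar B)|u|+\kappa\bar B|z|\le k|u|+|\xi|$. Applying $\bar L$ and using the bound on $|E|$, we obtain

$$|u|+\kappa|E|\le k\bar L|u|+2\bar L|\xi| . \tag{8}$$

It follows that $\|u+\kappa E\|\le(k\|u\|+2\|\xi\|)/(k+a-Q)$. By Parseval's identity, uniformly on the support of $\nu$,

$$\int\Phi_k|\hat u|^2\,d\omega\le C_1\|\xi\|\,(\|u\|+\|\xi\|). \tag{9}$$

Integrate (9) against $\nu$, add (7), and substitute

$$\hat u=\frac{H\hat v+\hat\xi}{a+i\omega},\qquad \hat z=\frac{-\zeta\hat v+\hat\xi}{a+i\omega}.$$

All the multipliers are bounded and $\|v\|\le\|u\|$, so

$$\int\frac{F(\omega)}{a^2+\omega^2}\,|\hat v|^2\,d\omega\le C_2\|\xi\|\,(\|u\|+\|\xi\|).$$

The fraction is continuous and positive, and it tends to $1+\kappa$ at infinity. It therefore has a positive lower bound. Together with $a\|u\|\le Q\|v\|+\|\xi\|$, this proves (6).

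Now let $\Delta$ solve (2). Fix $t_1>0$ and replace $\gamma$ by the admissible value $0$ for $t>t_1$. This leaves $\Delta$ unchanged up to time $t_1$ and makes it eventually a multiple of $e^{-at}$. For $0<\lambda<a$ we may therefore apply (6) to $u=\chi e^{\lambda t}\Delta$, where $\chi=\min(1,\max(t,0))$. In this case

$$\xi=\lambda u+\sum_j\beta_j(e^{\lambda\tau_j}-1)(\gamma u)_{\tau_j}+\xi_0 .$$

Here $\xi_0$ vanishes outside $[0,1+\tau]$, and $\|\xi_0\|\le C_3M$ by Gronwall's inequality. Choose $\lambda$ so small that $C[\lambda+Q(e^{\lambda\tau}-1)]\le1/2$. Then (6) gives $\|u\|\le2CC_3M$, and the definition of $\xi$ gives $\|Du\|\le C_4M$. Hence $\sup|u|\le C_5M$, independently of $t_1$, which is the required exponential estimate. ∎

For the rest of this section we rescale time so that $Q=1$. Then $H=\sum_jw_je^{-i\Theta_j}$, where $\Theta_j=\omega\tau_j$ if $\beta_j>0$ and $\Theta_j=\omega\tau_j-\pi$ otherwise. Put

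$$\ell=1-X=\sum_jw_j(1-\cos\Theta_j),\qquad I=\operatorname{Im}\zeta=\omega+\sum_jw_j\sin\Theta_j .$$

Since $|H|\le1$, we have $|Y|\le\sqrt{2\ell}$. By (4), $\varepsilon$ is the minimum of $\ell$ over the zeros of $I$.

**Lemma.** *For every real $\omega$,*

$$\min\left\{\sqrt\varepsilon,\ \frac1{\sqrt8\,R}\right\}\le\sqrt{\ell(\omega)}+\sqrt2\,R\,|I(\omega)| . \tag{10}$$

**Proof.** Both $\sin^2\Theta$ and $(1-\cos\Theta)^2$ are at most $2(1-\cos\Theta)$. The Cauchy–Schwarz inequality then gives

$$|\ell'|\le R\bar\tau\sqrt{2\ell},\qquad I'\ge\bar\tau\big(1-R\sqrt{2\ell}\big).$$

Let $r$ be the left side of (10). We may assume that $\sqrt{\ell(\omega)}<r$. On the set where $\sqrt\ell<r$, the function $I$ has no zero and satisfies $I'\ge\bar\tau/2$. Moving from $\omega$ in the direction in which $|I|$ decreases, we must therefore leave this set within a distance $2|I(\omega)|/\bar\tau$. Since $\sqrt\ell$ has Lipschitz constant at most $R\bar\tau/\sqrt2$, (10) follows. ∎

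**Proof of Theorem 2.** For $a=a_H$ and $\gamma\equiv1$, equation (2) has an undamped solution $\cos\omega t$. This gives the lower bound.

For the upper bound put $\delta=R(\varepsilon/\kappa)^{3/2}\ln(1/\varepsilon)$ and let $a>a_H+100\delta$. If $a>1$ we take $\nu=0$, so suppose $a\le1$. Then $100\delta<\varepsilon$, and hence

$$R\sqrt{\varepsilon/\kappa}<0.01,\qquad 0\le1-a<\varepsilon<10^{-4}.$$

The minimum in (10) is now $\sqrt\varepsilon$. Since $X-a_H=\varepsilon-\ell\le2\sqrt\varepsilon(\sqrt\varepsilon-\sqrt\ell)$, we get

$$\operatorname{Re}\zeta=a-X\ge100\delta-R\sqrt{8\varepsilon}\,|\zeta| . \tag{11}$$

For $k\ge2\varepsilon$ we have $\operatorname{Re}\zeta\ge-\varepsilon$ and $|k+\zeta|\ge k/2$. Therefore

$$\operatorname{Re}\frac{\zeta}{k+\zeta}=\frac{|\zeta|^2+k\operatorname{Re}\zeta}{|k+\zeta|^2}\ge\frac{|\zeta|^2}{(k+|\zeta|)^2}-\frac{4\varepsilon}{k},\qquad 
\left(\frac{k}{k+a-1}\right)^2\le1+\frac{6\varepsilon}{k}.$$

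Consequently

$$\Phi_k\ge2\kappa\left[\frac{|\zeta|^2}{(k+|\zeta|)^2}-\frac{7\varepsilon}{\kappa k}\right].$$

Set $\sigma=12R\sqrt{\varepsilon/\kappa}<0.12$ and choose $d\nu=(\sigma/\kappa)\,dk$ on $[2\varepsilon,1]$. Integration gives

$$\int\Phi_k\,d\nu\ge2\sigma\left[\frac{|\zeta|}{1+|\zeta|}-2\varepsilon-\frac{7\varepsilon}{\kappa}\ln\frac1{2\varepsilon}\right]\ge\frac{2\sigma|\zeta|}{1+|\zeta|}-168\delta .$$

As $|H|\le1$, it follows that

$$F\ge F_0+\frac{2\sigma|H|^2|\zeta|}{1+|\zeta|}-168\delta . \tag{12}$$

Suppose first that $\ell\ge4\varepsilon/\kappa$. Using $\omega^2+\kappa(\omega-Y)^2\ge\kappa Y^2/2$ and $|H|\le1$, we find

$$F_0\ge a^2-|H|^2+\frac\kappa2|a-H|^2\ge a^2-1+\kappa a\ell\ge(4a-2)\varepsilon>190\delta .$$

So $F>0$ by (12).

Suppose next that $\ell<4\varepsilon/\kappa$. Then $0.99<X\le1$ and $|Y|\le\sqrt{8\varepsilon/\kappa}$. The identity

$$F_0=2X\operatorname{Re}\zeta+2Y\operatorname{Im}\zeta+(1+\kappa)|\zeta|^2, \tag{13}$$

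together with (11) and $4\sqrt8<12$, gives $F_0\ge198\delta-\sigma|\zeta|+|\zeta|^2$. If $|\zeta|\ge\sigma$, the last two terms have a nonnegative sum. If $|\zeta|<\sigma$, then $2|H|^2/(1+|\zeta|)>1$, and the middle term of (12) is at least $\sigma|\zeta|$. In both cases $F\ge30\delta>0$, and Theorem 1 applies. ∎

Small $\varepsilon$ is the normal situation for long delays. Let $\tau_j=T\rho_j$ with the $\rho_j$ rationally independent. By Kronecker's theorem there is a $\theta$, independent of $T$, for which $\ell(\theta/T)$ is as small as we please. Since $|I|\le|\omega|+\sqrt{2\ell}$, (10) shows that $\varepsilon\to0$ as $T\to\infty$. Moreover, $\varepsilon=0$ only if all $\beta_j>0$, and in that case $a_*=Q$ exactly.

For two commensurate delays the margin can be found in closed form and compared with the circle criterion.

**Corollary.** *Fix $\kappa$ and $\beta_1,\beta_2<0$. Let $\tau_j=N_jT$, where $N_1,N_2$ are coprime positive integers with odd sum. Put*

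$$S=\frac{N_2^2}{w_1}+\frac{N_1^2}{w_2},\qquad S'=S+\frac{(N_2-N_1)^2}{\kappa}.$$

*If $N=\max(N_1,N_2)\to\infty$ and $QT/N\to\infty$, then*

$$Q-a_*=(1+o(1))\frac{\pi^2Q}{2S},\qquad Q-a_C\le(1+o(1))\frac{\pi^2Q}{2S'} . \tag{14}$$

**Proof.** Modulo $2\pi$, the attainable phases are exactly those with $N_2\Theta_1-N_1\Theta_2\equiv\pi$. Each such pair recurs at frequencies spaced $2\pi/T$ apart.

By the Cauchy–Schwarz inequality, the minimum of $\sum_jw_j\Theta_j^2$ over these pairs is $\pi^2/S$. The phases that matter are $O(1/N)$, so $\min\ell\sim\pi^2/(2S)$. Among the minimizing frequencies there is one with $|I|\le\pi/T=o(1/N)$. Hence (10) and $\varepsilon\ge\min\ell$ give $\varepsilon\sim\pi^2/(2S)$. Theorem 2 now yields the first formula.

For the second formula take the attainable pair

$$\Theta_1=\frac{\pi}{S'}\left(\frac{N_2}{w_1}+\frac{N_2-N_1}{\kappa}\right),\qquad 
\Theta_2=\frac{\pi}{S'}\left(-\frac{N_1}{w_2}+\frac{N_2-N_1}{\kappa}\right).$$

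Put $\bar\Theta=\sum_jw_j\Theta_j$, and choose a corresponding frequency within $\pi/T$ of $-\kappa\bar\Theta/(1+\kappa)$. For $1-a=O(N^{-2})$, expansion gives

$$F_0=-2(1-a)+\sum_jw_j\Theta_j^2-\frac{\bar\Theta^2}{1+\kappa}+o(N^{-2})=-2(1-a)+\frac{\pi^2}{S'}+o(N^{-2}).$$

The circle criterion therefore fails at $1-a=c\pi^2/(2S')$ for every fixed $c>1$ and large $N$. ∎

For $N_1=1$, the true margin is asymptotically at least $1+w_1/\kappa$ times the margin given by the circle criterion. This factor is unbounded as $\kappa\to0$.

There is also a simple nonasymptotic test for strict improvement. Suppose that $a_C>0$ and that, at $a=a_C$,

$$|\zeta|>(1+2/\kappa)(Q-a_C)\quad\text{at every zero of }F_0 . \tag{15}$$

Then $a_*<a_C$. To see this, choose $k$ larger than the right side of (15) and smaller than every such $|\zeta|$. At the zeros of $F_0$ we have $H\ne0$ and $\operatorname{Re}[\zeta/(k+\zeta)]\ge1/2$. Also $k/(k+a-Q)<1+\kappa/2$, so $\Phi_k>0$ there. A small point mass at $k$ then satisfies (3), and by continuity it does so for all nearby $a$.

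*Example 1: The Ikeda model.*– Take

$$\dot x=-\alpha x+\sum_jm_j\sin x_{\tau_j},\qquad 
\dot y=-\alpha y+\sum_jm_j\sin y_{\tau_j}+K(x-y),$$

with $\alpha>0$, $K\ge0$ and gains of any signs. Here $q=1$ and $\beta_j=m_j$. Suppose that $A=Q/\alpha$ lies in $[\pi/2,\pi)$. Let $K_*$ be the least coupling above which the error obeys an estimate $Ce^{-\lambda t}M$, uniformly on bounded sets of initial data.

Variation of constants gives $\limsup|x|\le A$ and $\limsup|y|\le(Q+KA)/(\alpha+K)=A$. For any $A'\in(A,\pi)$, both signals therefore remain in $[-A',A']$ after a time that is uniform on bounded sets. On this interval $p=-\cos A'$ and $\kappa=\cot^2(A'/2)$, so the upper bound in (5) applies.

The lower bound applies to this particular model too. The driver has the solution $x=0$, along which the slope equals $1$. For $\varepsilon\le1/3$ the coupling $K=a_H-\alpha$ is positive, and at this coupling the linearized error has an undamped mode. This excludes a uniform exponential estimate. Letting $A'\to A$, we obtain for $0<\varepsilon\le1/3$

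$$0\le K_*-(a_H-\alpha)\le100\,RQ\tan^3(A/2)\,\varepsilon^{3/2}\ln(1/\varepsilon). \tag{16}$$

The condition of [3] gives only $K_*\le Q-\alpha$.

Theorem 1 improves on the circle criterion well before the asymptotic regime is reached. Take $m_1=m_2=-1/2$, $\tau_1\ge500$, $\tau_2=20\tau_1$ and $A\le2.7$, so that $\kappa=1/25$ is admissible.

- The phases $\Theta_1=\Theta_2=\pi/19$ occur at some $|\omega|\le\pi/500$. There $|H|=1$, and $a=0.9993$ gives $|\zeta|<0.173$ and $F_0<0$. Hence $1-a_C\le0.0007$, and the right side of (15) is at most $0.0357$.
- At every frequency, one of the two phases is at least $\pi/21$ from a multiple of $2\pi$. Hence $\ell>0.0055$.
- At $a=a_C$, a zero of $F_0$ with $|\zeta|\le0.0357$ would have $X>0.96$. Then (13) would give $|\zeta|\ge0.96(\ell-0.0007)/\sqrt{2\ell}>0.04$, a contradiction.

Thus (15) holds and $a_*<a_C$.

*Example 2: The Mackey–Glass model.*– Take

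$$\dot x=-\alpha x+\sum_jc_j\frac{x_{\tau_j}}{1+x_{\tau_j}^{\,b}},\qquad \alpha,c_j>0,\quad b>3+2\sqrt2,$$

with an identical response coupled by $K(x-y)$, $K\ge0$. Nonnegative initial data give nonnegative solutions. With $f(x)=-x/(1+x^b)$ and $m_j=-c_j$, we have $p=1$ and $q=(b-1)^2/(4b)>1$. The slope $q$ is attained at $x^b=(b+1)/(b-1)$ [2].

Theorem 1 and the upper bound in (5) apply for all gains, with $a=\alpha+K$. When $\sum_jc_j=2b\alpha/(b-1)$, the positive equilibrium lies at the point of slope $q$. The argument of Example 1 then shows that $K_*+\alpha$ satisfies both bounds in (5).

For $b=10$ this condition reads $\sum_jc_j=20\alpha/9$, close to the value $2.2\alpha$ used in [3], and $\kappa=41/121$. Take the gain ratio $c_1:c_2=10:1$ of [3] and $\tau_2=N\tau_1$ with $N$ even. In the limit of the Corollary,

$$K_*=Q-\alpha-(1+o(1))\,\frac{5\pi^2Q}{11N^2}.$$

This reduction below the Razumikhin coupling is asymptotically at least $151/41\approx3.7$ times the reduction that the circle criterion can certify.

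*Conclusions.*– We have obtained a global synchronization criterion for systems with several constant delays that includes the Razumikhin–Lyapunov condition and the circle criterion. For asymmetric slope ranges it identifies the first correction to the Razumikhin threshold exactly, which the circle criterion in general does not. The two-sided estimate holds for the Ikeda model on a whole range of gains, and for the Mackey–Glass model at a particular total gain.

The thresholds concern all trajectories of the driver, so a typical chaotic trajectory may synchronize at weaker coupling. The constant in (5) is crude and we do not claim that the exponent $3/2$ is optimal. Unless $\varepsilon$ is very small, condition (3) should be used directly. Symmetric slope ranges are not covered by Theorem 2. For these, $a>Q$ is already exact when the gains have one sign, since a constant slope produces a zero root at $a=Q$. The case of mixed signs with a symmetric range, and the Lang–Kobayashi system, are not treated here.
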